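\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide,lmodern}
\usepackage{hyperref}

\def\defn#1{{\sf #1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\bt}{\mathbf t}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\spanz}{\mathrm{span}_{\mathbb{Z}}}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Hurwitz orbits in extended Coxeter groups]{Extended Coxeter groups, Hurwitz orbits of arbitrary length and a question of Brieskorn}
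\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An extended Coxeter group is the semidirect product of a crystallographic Coxeter group and its root lattice. Baumeister, Wegener and Yahiatene proved that the reduced reflection factorizations of a Coxeter transformation form a single Hurwitz orbit if the Coxeter diagram is a simply laced star. We prove this for every symmetrizable Cartan matrix (Theorem~\ref{thm:reduced}). We then classify, in the same generality, the Hurwitz orbits of reflection factorizations of every length, for all elements whose linear part is a standard parabolic Coxeter element (Theorem~\ref{thm:main}). For a Coxeter transformation of star type there is one orbit of each length in the domestic and tubular cases, apart from rank one, and there are infinitely many orbits of each non-reduced length in the wild case (Theorem~\ref{thm:star}).

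We also consider Brieskorn's question whether the bases of vanishing cycles with a given product of reflections form one braid group orbit. This holds for all products if and only if the singularity is simple. Moreover, it fails for the classical monodromy operator of $x^8+y^8+z^4$ (Theorem~\ref{thm:brieskorn}).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(W,S)$, where $S=\{s_1,\ldots,s_n\}$, be the Coxeter system of a symmetrizable generalized Cartan matrix, with simple roots $\alpha_1,\ldots,\alpha_n$ and root lattice $Q$. The \defn{extended Coxeter group} $\cW=Q\rtimes W$ goes back to Looijenga \cite{Loo80} and van der Lek \cite{Lek83}. It is a group of affine maps. Let $s_{1^*}\in\cW$ be the reflection for which $s_1s_{1^*}$ is the translation by $\alpha_1$, and put $\cS=S\cup\{s_{1^*}\}$. The element
\[
c=s_2\cdots s_n\,s_1s_{1^*}
\]
is called a \defn{Coxeter transformation}. The numbering of $S$ is arbitrary.

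The system $(\cW,\cS)$ is of \defn{star type} if the diagram of $(W,S)$ is a simply laced star with centre $1$. It is then \defn{domestic}, \defn{tubular} or \defn{wild} according to whether $W$ is finite, affine or neither. The groups of star type are the extended Weyl groups of the weighted projective lines, or their hyperbolic covers in the tubular case. The main theorem of Baumeister, Wegener and Yahiatene \cite{BWY} says that in star type the Hurwitz action is transitive on the reduced reflection factorizations of $c$; for the tubular case see also \cite{BW,Klu87}. Baumeister, Burban, Neaime and Schwabe \cite{BBNS} extended this to the reflection groups of canonical type. There the underlying diagram is still a star, but its edges may be valued.

Our first result is that no condition on the diagram, or on the doubled vertex, is needed.

\begin{theorem}\label{thm:reduced}
Let $(W,S)$ be the Coxeter system of a symmetrizable generalized Cartan matrix, let $G=\langle\cS\rangle\le\cW$ and $T=\bigcup_{g\in G}g\cS g^{-1}$. Then $c$ is not a product of fewer than $n+1$ elements of $T$, and
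$\Red_T(c)=\{(t_1,\ldots,t_{n+1})\in T^{n+1}\mid t_1\cdots t_{n+1}=c\}$
is a single Hurwitz orbit.
\end{theorem}

If the diagram is connected and simply laced, then $G=\cW$. So the theorem of \cite{BWY} is a special case.

In Coxeter groups, longer factorizations are understood as well. Two reflection factorizations of a Coxeter element are Hurwitz equivalent precisely if they have the same multiset of conjugacy classes. This is due to Lewis and Reiner \cite{LR16} for finite groups and to Wegener and Yahiatene \cite{WY20} in general. For parabolic quasi-Coxeter elements of finite Coxeter groups, Douvropoulos and Lewis \cite{DL24} showed that the generated subgroup and the multiset of its conjugacy classes determine the orbit. Recently Wegener \cite{Weg26} classified the orbits of reduced factorizations of all elements of the affine symmetric group.

Our main theorem is such a classification in all extended Coxeter groups. It needs a third invariant. The canonical simple roots of a reflection subgroup of $W$ may be linearly dependent. If we treat them as independent and multiply out the factorization, we obtain its \defn{lifted product} (Definition~\ref{def:lift}). A \defn{standard parabolic Coxeter element} is a product, possibly empty, of pairwise distinct elements of $S$.

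\begin{theorem}\label{thm:main}
Let $\cW$ be the extended Coxeter group of a symmetrizable generalized Cartan matrix, and let $w\in\cW$ be an element whose linear part is a standard parabolic Coxeter element. Two reflection factorizations of $w$, of any length, lie in the same Hurwitz orbit if and only if
\begin{itemize}
\item[(a)] they generate the same subgroup $H$,
\item[(b)] every conjugacy class of $H$ occurs equally often in both, and
\item[(c)] they have the same lifted product.
\end{itemize}
Condition {\rm(c)} can be omitted if $W$ is finite or if $H$ projects onto $W$.
\end{theorem}

The theorem applies to $c$, to all translations, and to the analogues of $c$ in which several vertices are doubled. After conjugation it applies to every element of the affine symmetric group, so it also extends the classification in \cite{Weg26} to non-reduced factorizations. For the groups of \cite{BWY} it has the following consequence.

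\begin{theorem}\label{thm:star}
Let $(\cW,\cS)$ be of star type with $n\ge2$, and let $m\in\{n+1,n+3,n+5,\ldots\}$.
\begin{itemize}
\item[(a)] The reflection factorizations of $c$ of length $m$ that generate $\cW$ form one Hurwitz orbit.
\item[(b)] In the domestic and tubular cases every reflection factorization of $c$ generates $\cW$. Hence there is exactly one orbit of length $m$.
\item[(c)] In the wild case there are infinitely many orbits of length $m$ whenever $m>n+1$. Infinitely many of them even share the invariants {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:main}.
\end{itemize}
\end{theorem}

Thus the analogue of the Lewis--Reiner theorem fails exactly in the wild case, and the lifted product cannot be dropped from Theorem~\ref{thm:main}.

We now turn to singularity theory. Let $f$ be an isolated hypersurface singularity of even dimension, with Milnor lattice $M$ of rank $\mu$, set of vanishing cycles $\Lambda^*$ and classical monodromy operator $h_*$. For an element $w$ of the monodromy group put
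\[
\cB_w=\{(\delta_1,\ldots,\delta_\mu)\in(\Lambda^*)^\mu\mid \spanz(\delta_1,\ldots,\delta_\mu)=M,\ s_{\delta_1}\cdots s_{\delta_\mu}=w\},
\]
and call $w$ a \defn{quasi-Coxeter element} if $\cB_w\neq\emptyset$. Brieskorn asked whether $\cB_w$ is one orbit under braids and sign changes (see \cite[Question~4]{Ebe20}). For $w=h_*$ this would characterize the distinguished bases. The answer is positive for simple singularities and all $w$ by Voigt \cite{Voi85}. It is positive for $w=h_*$ if $f$ is simple elliptic \cite{Klu87} or hyperbolic \cite{BWY}. We show that it is negative in general.

\begin{theorem}\label{thm:brieskorn}
\leavevmode
\begin{itemize}
\item[(a)] The set $\cB_w$ is a single orbit for every quasi-Coxeter element $w$ if and only if $f$ is simple. If $f$ is hyperbolic, then some $\cB_w$ consists of infinitely many orbits.
\item[(b)] Let $f=x^d+y^d+z^4$, where $d\ge8$ is divisible by $4$. Then $\cB_{h_*}$ contains a basis that is not distinguished, although it has the same intersection matrix as a distinguished basis.
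\end{itemize}
\end{theorem}

Two questions are not decided here. One is whether Theorem~\ref{thm:main} holds for all elements of $\cW$. The other is Brieskorn's question for $h_*$ in the case of the exceptional unimodal singularities.

\subsection*{Structure of the paper}
Section~\ref{sec:notation} fixes the notation and states the results we quote. In Section~\ref{sec:normal} we bring factorizations into a normal form and prove Theorem~\ref{thm:reduced}. The first step, projecting to $W$ and splitting off pairs of equal reflections, is taken from \cite{BWY}. Section~\ref{sec:moves} constructs Hurwitz moves that do not change the projection. They are used in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. Section~\ref{sec:applications} contains the proofs of Theorems~\ref{thm:star} and~\ref{thm:brieskorn}.

\section{Notation and basic facts}\label{sec:notation}

\subsection{Crystallographic Coxeter systems}\label{subsec:cox}

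Let $V$ be a real vector space with basis $B=\{\alpha_1,\ldots,\alpha_n\}$ and a symmetric bilinear form $(-\mid-)$. For non-isotropic $\beta$ write $\langle\lambda,\beta^\vee\rangle=2(\lambda\mid\beta)/(\beta\mid\beta)$ and $s_\beta(\lambda)=\lambda-\langle\lambda,\beta^\vee\rangle\beta$. We assume that
\[
(\alpha_i\mid\alpha_i)>0\quad\text{and}\quad a_{ij}:=\langle\alpha_j,\alpha_i^\vee\rangle\in\ZZ_{\le0}\ \text{ for } i\ne j.
\]
The reflections $s_i=s_{\alpha_i}$ form the simple system $S$ of a Coxeter group $W$. The order of $s_is_j$ is $2,3,4,6$ or $\infty$ if $a_{ij}a_{ji}$ is $0,1,2,3$ or at least $4$. Put $\Phi=W(B)$ and $Q=\spanz(B)$, and let $\hgt$ be the linear form with $\hgt(\alpha_i)=1$ for all $i$.

We use the following standard facts (see \cite{Hum90,Kac90}). The root system $\Phi=\Phi^+\sqcup-\Phi^+$ is reduced, and every root has connected support. An element of $W$ makes only finitely many positive roots negative. Two simple reflections are conjugate if and only if they are joined by a path of \defn{simple edges}, that is, edges with $a_{ij}=a_{ji}=-1$. In that case the two simple roots lie in one $W$-orbit.

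We call a finite set $\Delta\subseteq\Phi^+$ \defn{canonical} if $(\beta\mid\gamma)\le0$ for all distinct $\beta,\gamma\in\Delta$, and we put $W_\Delta=\langle s_\beta\mid\beta\in\Delta\rangle$.

\begin{theorem}[{\cite{Deo89,Dye90}, see also \cite{MP89}}]\label{thm:dyer}
Every subgroup of $W$ generated by finitely many reflections is equal to $W_\Delta$ for a unique canonical set $\Delta$. The pair $(W_\Delta,\{s_\beta\mid\beta\in\Delta\})$ is a Coxeter system, and its reflections are the reflections of $W$ that lie in $W_\Delta$.
\end{theorem}

\subsection{The extended Coxeter group}

Let $\tau_\lambda$ be the translation of $V$ by $\lambda$, and let $\cW=\{\tau_\lambda u\mid\lambda\in Q,\ u\in W\}$. The \defn{linear part} of $w=\tau_\lambda u$ is $\overline w=u$. The \defn{reflections} of $\cW$ are the elements of
\[
\cT=\{s_{\beta,k}:=\tau_{k\beta}s_\beta\mid\beta\in\Phi,\ k\in\ZZ\}.
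\]
We have $s_{\beta,k}=s_{-\beta,-k}$ and $s_{1^*}=s_{\alpha_1,-1}$, and
\begin{equation}\label{eq:rules}
s_{\beta,k}s_{\beta,l}=\tau_{(k-l)\beta},\qquad
s_{\beta,l}s_{\beta,k}s_{\beta,l}=s_{\beta,2l-k},\qquad
\tau_\lambda s_{\beta,k}\tau_\lambda^{-1}=s_{\beta,k+\langle\lambda,\beta^\vee\rangle}.
\end{equation}

\subsection{The Hurwitz action}

A \defn{reflection factorization} of $w$ is a tuple $\bt=(t_1,\ldots,t_m)$ of reflections with product $w$. A \defn{Hurwitz move} replaces adjacent entries $(t,t')$ by $(t',t'tt')$ or by $(tt't,t)$. These moves define an action of the braid group on $m$ strands, and we write $\bt\sim\bt'$ for tuples in the same orbit. The moves preserve the generated subgroup $\langle\bt\rangle$ and the number of entries in each of its conjugacy classes.

We call two adjacent equal entries a \defn{double}. The next lemma is well known (see \cite{LR16,WY20}). It holds in $W$ and in $\cW$.

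\begin{Lemma}\label{lem:double}
Without leaving the Hurwitz orbit and without changing the other entries, a double can be moved to any position, and it can be conjugated by any element of the group generated by the other entries.
\end{Lemma}

\begin{proof}
We have $(t,r,r)\sim(r,r,t)$ and $(t,r,r)\sim(trt,trt,t)$.
\end{proof}

\begin{theorem}[{\cite[Lemma~2.3]{WY20} and \cite[Theorem~1.3]{BDSW14}}]\label{thm:quoted}
Let $j_1,\ldots,j_r$ be pairwise distinct. Every reflection factorization of $s_{j_1}\cdots s_{j_r}$ in $W$ is Hurwitz equivalent to one that consists of $(s_{j_1},\ldots,s_{j_r})$ followed by doubles.
\end{theorem}

\subsection{The lifted product}

Let $\Delta$ be canonical. Take a vector space with basis $\{\hat\beta\mid\beta\in\Delta\}$ and form $(\hat\beta\mid\hat\gamma)=(\beta\mid\gamma)$. This is again a datum as in Subsection~\ref{subsec:cox}. Denote its extended Coxeter group by $\cW_\Delta$. By Theorem~\ref{thm:dyer} its Coxeter group can be identified with $W_\Delta$, and the linear map $\hat\beta\mapsto\beta$ is $W_\Delta$-equivariant. We obtain a homomorphism $\pi\colon\cW_\Delta\to\cW$. It maps the reflections of $\cW_\Delta$ bijectively onto $\{t\in\cT\mid\overline t\in W_\Delta\}$. We write $t\mapsto\hat t$ for the inverse bijection.

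\begin{definition}\label{def:lift}
Let $\bt\in\cT^m$, and let $\Delta$ be the canonical set with $W_\Delta=\langle\overline{t_1},\ldots,\overline{t_m}\rangle$. The \defn{lift} of $\bt$ is $\hat\bt=(\hat t_1,\ldots,\hat t_m)$, and its \defn{lifted product} is $\hat t_1\cdots\hat t_m\in\cW_\Delta$.
\end{definition}

Lifting commutes with Hurwitz moves, so the lifted product is constant on Hurwitz orbits. If $\Delta$ is linearly independent, then $\pi$ is injective, and the lifted product is determined by $\Delta$ and the product. This is the case if $W$ is finite or if $W_\Delta=W$.

\section{A normal form for reflection factorizations}\label{sec:normal}

From now on $w\in\cW$ is an element with $\overline w=s_{j_1}\cdots s_{j_r}$, where $j_1,\ldots,j_r$ are pairwise distinct. We put $B_0=\{\alpha_{j_1},\ldots,\alpha_{j_r}\}$ and $Q_0=\spanz(B_0)$.

\subsection{The block form}

For $x=(x_1,\ldots,x_m)\in\ZZ^m$ let
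\[
\sigma(x)=x_1-x_2+x_3-\cdots\qquad\text{and}\qquad g(x)=\gcd\{x_i-x_j\mid 1\le i,j\le m\}\ge0 .
\]

\begin{definition}
Let $\Delta\supseteq B_0$ be canonical. Order $\Delta$ so that it starts with $\alpha_{j_1},\ldots,\alpha_{j_r}$. A tuple of reflections is in \defn{block form over} $\Delta$ if it is the concatenation, in this order, of non-empty \defn{blocks}
\[
X_\beta=(s_{\beta,x_1},\ldots,s_{\beta,x_{m_\beta}}),\qquad\beta\in\Delta,
\]
where $m_\beta$ is odd for $\beta\in B_0$ and even otherwise. We write $\sigma_\beta=\sigma(x)$ and $g_\beta=g(x)$.
\end{definition}

\begin{Lemma}\label{lem:product}
Every factorization of $w$ in block form over $\Delta$ satisfies
\begin{equation}\label{eq:product}
w(0)\equiv\sum_{\beta\in\Delta\setminus B_0}\sigma_\beta\,\beta\pmod{Q_0}.
\end{equation}
Conversely, let integers $\sigma_\beta$, $\beta\in\Delta\setminus B_0$, with \eqref{eq:product} be given. Then there is exactly one choice of the $\sigma_\beta$, $\beta\in B_0$, for which the tuples in block form with these alternating sums have product $w$.
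\end{Lemma}

\begin{proof}
The product of $X_\beta$ is $\tau_{\sigma_\beta\beta}s_\beta^{m_\beta}$. So the whole product has linear part $\overline w$ and maps $0$ to $\sum_\beta\sigma_\beta u_\beta(\beta)$. Here $u_\beta$ is the product of the $s_\gamma$ for which $\gamma\in B_0$ precedes $\beta$. We have $u_\beta(\beta)\equiv\beta$ modulo the lattice spanned by these $\gamma$. In particular the vectors $u_\beta(\beta)$, $\beta\in B_0$, form a basis of $Q_0$. Both assertions follow.
\end{proof}

The next lemma is a version of Dyer's reduction to canonical generators \cite{Dye90}.

\begin{Lemma}\label{lem:height}
Let $\beta,\gamma\in\Phi^+$ be distinct with $(\beta\mid\gamma)>0$. Then $|\hgt(s_\gamma(\beta))|<\hgt(\beta)$ or $|\hgt(s_\beta(\gamma))|<\hgt(\gamma)$.
\end{Lemma}

\begin{proof}
Let $v_0$ and $v_1$ be the positive multiples of $\gamma$ and $\beta$ of norm one, and let $q=(v_0\mid v_1)>0$. Define $v_i$ for all $i\in\ZZ$ by $v_{i+1}+v_{i-1}=2qv_i$, and put $h_i=\hgt(v_i)$. By induction $v_{i\pm1}=-s_{v_i}(v_{i\mp1})$. Hence each $v_i$ is a positive multiple of a root and has norm one. Moreover $s_\gamma(v_i)=-v_{-i}$.

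Suppose that the assertion fails. Then $qh_0\ge h_1$ and $qh_1\ge h_0$, so $q\ge1$. By symmetry we may assume $h_0\le h_1$. Then also $h_{-1}=2qh_0-h_1\ge h_0$. We have $h_{i+1}+h_{i-1}\ge2h_i$ whenever $h_i\ge0$. Therefore $h_i\ge h_0>0$ for all $i$. The $v_i$ are pairwise distinct, because for $q\ge1$ the coefficient of $v_1$ in $v_i$ increases strictly with $i$. So $s_\gamma$ makes infinitely many positive roots negative, a contradiction.
\end{proof}

\begin{proposition}\label{prop:block}
Let $\bt$ be a reflection factorization of $w$ whose linear parts generate $W_\Delta$, where $\Delta$ is canonical.
\begin{itemize}
\item[(a)] We have $B_0\subseteq\Delta$, and $\bt$ is Hurwitz equivalent to a tuple in block form over $\Delta$.
\item[(b)] Let $\bt'$ be a second such factorization with the same $\Delta$. If every conjugacy class of $W_\Delta$ occurs equally often among the linear parts of $\bt$ and of $\bt'$, then the two block forms can be chosen with the same lengths $m_\beta$.
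\end{itemize}
\end{proposition}

\begin{proof}
Both statements concern only the linear parts, so we work in $W$. Among the tuples in the orbit that have the shape of Theorem~\ref{thm:quoted}, choose one for which the sum of the heights of the corresponding positive roots is minimal. Let $\Delta'\supseteq B_0$ be the set of these roots. Suppose that $\Delta'$ is not canonical. By Lemma~\ref{lem:height} there are distinct $\beta,\gamma\in\Delta'$ with $|\hgt(s_\gamma(\beta))|<\hgt(\beta)$. Then $\beta$ is not simple, so $s_\beta$ occurs in a double. By Lemma~\ref{lem:double} we may conjugate this double by $s_\gamma$, contrary to minimality. Hence $\Delta'$ is canonical, and $\Delta'=\Delta$ by Theorem~\ref{thm:dyer}. Sorting the doubles gives (a).

Let $\beta,\gamma\in\Delta$ be such that $s_\beta$ and $s_\gamma$ are conjugate in $W_\Delta$, and suppose that $m_\beta\ge3$. After a double is removed from $X_\beta$, the other entries still generate $W_\Delta$. So this double can be conjugated and moved into $X_\gamma$. Such transfers connect any two distributions of block lengths with the same total in each conjugacy class. This shows (b).
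\end{proof}

\subsection{Reduced factorizations of the Coxeter transformation}

For $w=c=s_2\cdots s_n\tau_{\alpha_1}$ we have $B_0=\{\alpha_2,\ldots,\alpha_n\}$. Let the \defn{level} $\lev(\lambda)$ be the coefficient of $\alpha_1$ in $\lambda\in V$. Then \eqref{eq:product} becomes
\begin{equation}\label{eq:level}
\sum_{\beta\in\Delta\setminus B_0}\sigma_\beta\lev(\beta)=1 .
\end{equation}
Put $L_1=\spanz(W(\alpha_1))$, so that $G=L_1\rtimes W$.

\begin{Lemma}\label{lem:levelone}
Let $\beta\in\Phi\cap L_1$ be of level one with $(\beta\mid\alpha_j)\le0$ for all $j\ge2$. Then $\beta=\alpha_1$.
\end{Lemma}

\begin{proof}
For $\alpha,\alpha'\in W(\alpha_1)$ we have $2(\alpha\mid\alpha')\in\ZZ(\alpha_1\mid\alpha_1)$. Hence $(\lambda\mid\lambda)\in\ZZ(\alpha_1\mid\alpha_1)$ for all $\lambda\in L_1$, and so $(\beta\mid\beta)\ge(\alpha_1\mid\alpha_1)$. Write $\beta=\alpha_1+\xi$, where $\xi$ is a non-negative combination of $B_0$. Then
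\[
0\le(\beta\mid\beta)-(\alpha_1\mid\alpha_1)=(\beta\mid\xi)+(\alpha_1\mid\xi),
\]
and neither summand on the right is positive. Thus $(\alpha_1\mid\xi)=0$. As $\beta$ has connected support, $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Bring a factorization of $c$ into elements of $T$ into block form over some $\Delta$. Its entries stay in $G$. By \eqref{eq:level} we have $\Delta\ne B_0$, so the length is at least $(n-1)+2$. Suppose that it is equal to $n+1$. Then $\Delta=B_0\cup\{\beta\}$ and $m_\beta=2$, and all other blocks have length one. By \eqref{eq:level} we have $\sigma_\beta=\lev(\beta)=1$. The product $\tau_\beta$ of $X_\beta$ lies in $G$, so $\beta\in L_1$. Lemma~\ref{lem:levelone} gives $\beta=\alpha_1$. Hurwitz moves now turn $X_\beta=(s_{\alpha_1,k},s_{\alpha_1,k-1})$ into $(s_1,s_{1^*})$. By the uniqueness in Lemma~\ref{lem:product} the other entries are $s_2,\ldots,s_n$.
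\end{proof}

\section{Hurwitz moves that preserve the linear parts}\label{sec:moves}

A \defn{pair} in a tuple of reflections consists of two adjacent entries $(s_{\beta,k},s_{\beta,l})$ with the same $\beta\in\Phi^+$. Its \defn{difference} is $k-l$, and its product is $\tau_{(k-l)\beta}$. To \defn{shift} the pair by $z\in\ZZ$ means to add $z$ to $k$ and to $l$. By \eqref{eq:rules}, the two Hurwitz moves on a pair shift it by plus or minus its difference. Conjugation by $\tau_\lambda$ shifts it by $\langle\lambda,\beta^\vee\rangle$.

\subsection{Twisting two pairs}

\begin{Lemma}\label{lem:twist}
Let $P$ and $P'$ be disjoint pairs in $\bt$, with products $\tau_\lambda$ and $\tau_{\lambda'}$. Let $u$ lie in the group generated by the linear parts of the remaining entries. Conjugate $P$ by $\tau_{u(\lambda')}$ and $P'$ by $\tau_{u^{-1}(\lambda)}$, and keep the remaining entries. The resulting tuple is Hurwitz equivalent to $\bt$.
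\end{Lemma}

\begin{proof}
Regard $P$, $P'$ and each remaining entry as one letter. Adjacent letters $(X,Y)$ with products $x$ and $y$ can be replaced by $(Y,y^{-1}Xy)$ or by $(xYx^{-1},X)$, using Hurwitz moves. So $P'$ can pass a remaining entry $t$, in either direction, in two ways. Either $P'$ is conjugated by $t$ and $t$ is kept, or $P'$ is kept and $t$ is conjugated by a translation. Further, $P'$ can pass $P$ in such a way that $P$ is kept and $P'$ is conjugated by a translation. None of this changes the linear parts of the remaining entries. Hence there is a sequence $b$ of such moves which keeps $P$ and places $P''=yP'y^{-1}$ immediately to the right of $P$, for some $y$ with $\overline y=u$.

The product of $P''$ is $\tau_{u(\lambda')}$. Two more moves replace $(P,P'')$ by
\[
\bigl(\tau_{u(\lambda')}P\tau_{u(\lambda')}^{-1},\ \tau_\lambda P''\tau_\lambda^{-1}\bigr).
\]
Since translations commute, this does not change the product of any letter. The conjugating elements in a sequence of moves depend only on these products. So the inverse sequence $b^{-1}$ undoes all the conjugations made by $b$. It restores the remaining entries, and it leaves $P'$ conjugated by $y^{-1}\tau_\lambda y=\tau_{u^{-1}(\lambda)}$.
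\end{proof}

\subsection{A single block}

We identify a block with its vector $x\in\ZZ^m$. The Hurwitz moves are $(k,l)\mapsto(l,2l-k)$ and its inverse. They preserve $\sigma(x)$, $g(x)$ and the number $\nu(x)$ of odd entries. The following is an analogue for the infinite dihedral group of Berger's classification \cite{Ber11}.

\begin{Lemma}\label{lem:rankone}
Let $x\in\ZZ^m$.
\begin{itemize}
\item[(a)] For $m=3$, the Hurwitz moves act on $(x_1-x_2,x_2-x_3)$ through all of $\SL_2(\ZZ)$. In particular they can produce a double.
\item[(b)] For $m\ge2$, some vector in the orbit of $x$ contains a pair of difference $\pm g(x)$.
\item[(c)] For $m\ge3$, the orbits of vectors with $g(x)=1$ are determined by $\sigma(x)$ and $\nu(x)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The two moves act by the two elementary matrices, which gives (a).

For (b) we may assume $g(x)>0$. Among all pairs with non-zero difference that occur in the orbit, let $P$ be one whose difference has the least absolute value $e$. Moving $P$ past other entries changes these by $\pm2e$. Suppose that some entry is not congruent modulo $e$ to the entries of $P$. Move $P$ next to it and shift $P$ by a suitable multiple of $e$. This produces a smaller non-zero difference, a contradiction. Hence $e=g(x)$.

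We prove (c). Write $\sigma=\sigma(x)$. By (b) and (a) we can make the last two entries a pair $P$ of difference $1$, and then $P=(1,0)$. By (a) and Lemma~\ref{lem:double} the other entries can be turned into a \emph{core} of length one or two, followed by doubles. Since $P$ generates the whole infinite dihedral group, each double can be changed to $(0,0)$ or $(1,1)$. If $m$ is odd, then the core is determined by $\sigma$, and the number of odd doubles by $\nu(x)$. This settles the odd case.

Let $m$ be even. The core is a pair of difference $\sigma-1$. Lemma~\ref{lem:twist} with $u=1$ shifts it by $2$, and the accompanying shift of $P$ can be undone. So we may assume that the core is $(\sigma-1,0)$ or $(\sigma,1)$. If $\sigma$ is even, then we can also shift the core by its odd difference. Thus we reach $(\sigma-1,0)$ and are done. If $\sigma$ is odd, then two of these normal forms with the same $\nu$ and different cores differ by an exchange of $(\sigma,1,0,0)$ and $(\sigma-1,0,1,1)$. Both vectors have $g=1$, $\nu=2$ and the even alternating sum $\sigma-1$. They are equivalent by the case just treated.
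\end{proof}

\subsection{Shifting one pair}

In this subsection $\bt$ is in block form over $B$ itself, and $H=\langle\bt\rangle$. We write $X_i$, $m_i$, $\sigma_i$, $g_i$ for the data of the block of $\alpha_i$. Put $L=\{\lambda\in Q\mid\tau_\lambda\in H\}$, and define $D_i\ge0$ by $L\cap\ZZ\alpha_i=\ZZ D_i\alpha_i$. These data depend only on $H$. Choose an entry $s_{\alpha_i,k_i}$ in each block, and let $W'$ be the group that these entries generate.

\begin{Lemma}\label{lem:structure}
\leavevmode
\begin{itemize}
\item[(a)] $L$ is the smallest $W$-invariant subgroup of $Q$ containing all $g_i\alpha_i$, and $H=L\rtimes W'$.
\item[(b)] We have $D_i\mid g_i$ and $2D_i\ZZ\subseteq\langle L,\alpha_i^\vee\rangle\subseteq D_i\ZZ$, and $L=\bigoplus_i\ZZ D_i\alpha_i$.
\item[(c)] We have $s_{\alpha_i,k}\in H$ if and only if $k\in k_i+D_i\ZZ$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $i\ne j$ and $s_is_j$ has finite order, then the form is definite on the span of $\alpha_i$ and $\alpha_j$. So $s_{\alpha_i,k_i}$ and $s_{\alpha_j,k_j}$ have a common fixed point, and their product has the same order as $s_is_j$. Hence $W'$ projects isomorphically onto $W$. As $H$ is generated by $W'$ and the $\tau_{g_i\alpha_i}$, we obtain (a), and also $D_i\mid g_i$. For $\lambda\in L$ we have $\langle\lambda,\alpha_i^\vee\rangle\alpha_i=\lambda-s_i(\lambda)\in L$. Together with $D_i\alpha_i\in L$ this gives the inclusions in (b). They show that $\bigoplus_i\ZZ D_i\alpha_i$ is $W$-invariant, so it is equal to $L$ by (a). Part (c) follows from \eqref{eq:rules}.
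\end{proof}

Moves inside $X_i$ change its entries only by multiples of $g_i$. The key to Theorem~\ref{thm:main} is that the other blocks allow us to replace $g_i$ by $D_i$.

\begin{proposition}\label{prop:shift}
Let $P$ be a pair of difference $\pm g_i$ in $X_i$. Shift $P$ by any multiple of $D_i$ and keep all other entries. The resulting tuple is Hurwitz equivalent to $\bt$.
\end{proposition}

\begin{proof}
Let $K=\{j\mid D_j\ne0\}$ and $K'=\{j\in K\mid m_j\ge2\}$. We may assume $i\in K'$. The vectors $\beta_j=D_j\alpha_j$, $j\in K$, form a basis of $L$. For $j,l\in K$ we have
\[
s_j(\beta_l)=\beta_l-b_{jl}\beta_j,\qquad\text{where } b_{jl}=\langle\beta_l,\alpha_j^\vee\rangle/D_j\in\ZZ .
\]
For $j\notin K$ the reflection $s_j$ acts trivially on $L$.

We first apply moves inside the blocks other than $X_i$, which we undo at the end. By Lemma~\ref{lem:rankone}(b) we may thus assume that each $X_j$, $j\in K'$, contains a pair $P_j$ of difference $e_jD_j=\pm g_j$, where $P_i=P$. Put $e_j=0$ for $j\in K\setminus K'$. For $z\in\ZZ^{K'}$ let $\bt(z)$ arise from $\bt$ by shifting each $P_j$ by $z_jD_j$. The set
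\[
\Sigma=\{z\in\ZZ^{K'}\mid\bt(y)\sim\bt(y+z)\text{ for all }y\in\ZZ^{K'}\}
\]
is a subgroup, and it suffices to prove $\Sigma=\ZZ^{K'}$. Let $\varepsilon_j$ denote the standard basis vectors. Clearly $e_j\varepsilon_j\in\Sigma$. For distinct $j,l\in K'$ and $u\in\langle s_h\mid h\ne j,l\rangle$, Lemma~\ref{lem:twist} gives
\begin{equation}\label{eq:twist}
e_l\,\frac{\langle u(\beta_l),\alpha_j^\vee\rangle}{D_j}\,\varepsilon_j+
e_j\,\frac{\langle u^{-1}(\beta_j),\alpha_l^\vee\rangle}{D_l}\,\varepsilon_l\ \in\ \Sigma .
\end{equation}
Both fractions are integers by Lemma~\ref{lem:structure}(b).

It is enough to show that $\varepsilon_j\in\Sigma+p\ZZ^{K'}$ for every prime $p$ and every $j\in K'$. This is clear if $p\nmid e_j$, so let $p\mid e_j$. For distinct $h,h'\in K$ draw an arrow $h\to h'$ if $p\nmid b_{hh'}$. Let $Y\subseteq K$ consist of $j$ and all vertices that can be reached from $j$. Then
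\[
\Bigl\{\sum_{h\in K}y_h\beta_h\in L\ \Big|\ p\text{ divides } y_h\text{ for all }h\in Y\Bigr\}
\]
is a proper $W$-invariant subgroup of $L$. By Lemma~\ref{lem:structure}(a) it misses some $e_l\beta_l$. So there is $l\in Y$ with $p\nmid e_l$. In particular $l\in K'$ and $l\ne j$.

Choose a shortest path $j=h_0\to h_1\to\cdots\to h_q=l$ and put $u=s_{h_1}\cdots s_{h_{q-1}}$. Expanding $u(\beta_l)$ gives
\[
\frac{\langle u(\beta_l),\alpha_j^\vee\rangle}{D_j}=\sum_{0=i_0<i_1<\cdots<i_k=q}(-1)^{k-1}\,b_{h_{i_0}h_{i_1}}\cdots b_{h_{i_{k-1}}h_{i_k}} .
\]
The term with $k=q$ is prime to $p$. All other terms are divisible by $p$, as the path has no shortcut. Hence the vector \eqref{eq:twist} is congruent modulo $p$ to a non-zero multiple of $\varepsilon_j$.
\end{proof}

\section{The Hurwitz orbits in extended Coxeter groups}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The necessity of (a), (b) and (c), and the last sentence of the theorem, were noted in Section~\ref{sec:notation}. Let $\bt$ and $\bt'$ be factorizations of $w$ that satisfy the three conditions.

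\emph{Step 1: reduction to the case that $H$ projects onto $W$.}
Let $W_\Delta$ be the projection of $H$, and let $R$ be the set of $H$-conjugates of the entries of $\bt$. By (b), $\bt'$ gives the same set. The lift $\hat R$ of $R$ is the set of $\langle\hat\bt\rangle$-conjugates of the entries of $\hat\bt$. Hence $\langle\hat\bt\rangle=\langle\hat R\rangle$, and likewise $\langle\hat\bt'\rangle=\langle\hat R\rangle$. The conjugacy classes of this group in $\hat R$ correspond to the classes of $H$ in $R$. So $\hat\bt$ and $\hat\bt'$ satisfy (a) and (b). By (c) they have the same product. Its linear part is a standard parabolic Coxeter element of $W_\Delta$, because $B_0\subseteq\Delta$ by Proposition~\ref{prop:block}. It suffices to prove $\hat\bt\sim\hat\bt'$. We may therefore replace $\cW$ by $\cW_\Delta$ and assume $\Delta=B$.

By Proposition~\ref{prop:block} we may assume that $\bt$ and $\bt'$ are in block form over $B$, with blocks $X_i$ and $X_i'$ of the same length $m_i$. By Lemma~\ref{lem:product} they have the same alternating sums $\sigma_i$. The lattice $L$ and the cosets $k_i+D_i\ZZ$ are also the same, since they depend only on $H$. We fix $i$ and make $X_i$ and $X_i'$ equal without changing any other block. Doing this for each $i$ in turn proves the theorem.

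\emph{Step 2: the easy blocks.}
If $m_i=1$ or $D_i=0$, then $X_i=X_i'$ already. If $m_i=2$, then $X_i$ and $X_i'$ are pairs of the same difference $\sigma_i=\pm g_i$. By Lemma~\ref{lem:structure}(c) they differ by a shift by a multiple of $D_i$, and Proposition~\ref{prop:shift} applies.

\emph{Step 3: the remaining blocks.}
Let $m_i\ge3$ and $D_i\ne0$. Use Lemma~\ref{lem:rankone}(b) to produce a pair of difference $\pm g_i$ in $X_i$, and shift it by $D_i$ using Proposition~\ref{prop:shift}. As the block has a further entry, this replaces $g_i$ by $\gcd(g_i,D_i)=D_i$. Do the same in $X_i'$. Write the entries of the two blocks as $s_{\alpha_i,k_i+D_ix_h}$ and $s_{\alpha_i,k_i+D_ix'_h}$. Then $x,x'\in\ZZ^{m_i}$ satisfy $g(x)=g(x')=1$ and $\sigma(x)=\sigma(x')$. In particular $\nu(x)\equiv\nu(x')\pmod 2$. By Lemma~\ref{lem:rankone}(c) it remains to achieve $\nu(x)=\nu(x')$. By Lemma~\ref{lem:structure}(b) there are two cases.

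Suppose that $\langle L,\alpha_i^\vee\rangle=2D_i\ZZ$. A simple edge between $i$ and $j$ would give $D_i\alpha_j\in L$ and $\langle D_i\alpha_j,\alpha_i^\vee\rangle=-D_i$. So $s_i$ is conjugate to no other simple reflection. The coefficient of $D_i\alpha_i$ modulo $2$ is a $W$-invariant homomorphism on $L$. It extends to a homomorphism $\varphi\colon H\to\ZZ/2\ZZ$ that vanishes on $W'$. Now $\nu(x)$ is the number of entries $t$ of $\bt$ such that $\overline t$ is conjugate to $s_i$ and $\varphi(t)=1$. The same holds for $\nu(x')$ and $\bt'$. Thus $\nu(x)=\nu(x')$ by (b).

Suppose that $\langle\lambda,\alpha_i^\vee\rangle=D_i$ for some $\lambda\in L$, and that $\nu(x)>\nu(x')$, say. Both parities occur in $x$ and in $x'$, so $\nu(x)\ge3$. A Hurwitz move interchanges the parities of two adjacent entries. So we can make three odd entries adjacent, and Lemma~\ref{lem:rankone}(a) yields an odd double. Both parities occur among the other entries of $x$. Hence the greatest common divisor $e$ of their differences is odd. Apply Lemma~\ref{lem:structure}(a) to $\bt$ with this double removed. It shows that the remaining entries generate a group containing the translations by $eL$. By Lemma~\ref{lem:double} we may conjugate the double by $\tau_{e\lambda}$. This adds $e$ to its two entries in $x$. It preserves $g(x)=1$ and lowers $\nu(x)$ by two. We repeat this until $\nu(x)=\nu(x')$.
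\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Extended Coxeter systems of star type}

Here $(\alpha\mid\alpha)=2$ for all roots, and $L_1=Q$. The group $W_0=\langle s_2,\ldots,s_n\rangle$ is finite, with one factor of type $A$ for each arm of the star. We regard a canonical set as a graph by joining non-orthogonal roots.

\begin{proof}[Proof of Theorem~\ref{thm:star}]
(a) As $n\ge2$, all reflections of $\cW$ are conjugate. Generating factorizations of length $m$ exist, since we can append doubles to $(s_2,\ldots,s_n,s_1,s_{1^*})$. They form one orbit by Theorem~\ref{thm:main}.

(b) The form is positive semidefinite. Take a factorization of $c$ in block form over $\Delta$. By \eqref{eq:level} we have $\spanz(\Delta)=Q$. Write $\alpha_i$ as a sum of vectors from the lattices spanned by the connected components of $\Delta$. These vectors are pairwise orthogonal, and their squares are even and non-negative. So exactly one of them lies outside the radical. Adjacent simple roots single out the same component. Hence one component spans $V$ modulo the radical, and $\Delta$ is connected.

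A non-trivial linear relation on $\Delta$ would express a vector $v$ as a positive combination of each of two disjoint non-empty subsets $\Delta_1,\Delta_2\subseteq\Delta$. Then $(v\mid v)\le0$, so $v$ lies in the radical. This forces $\Delta_1$ to be orthogonal to $\Delta\setminus\Delta_1$, a contradiction. Thus $\Delta=B_0\cup\{\beta\}$. By \eqref{eq:level} and Lemma~\ref{lem:levelone} we get $\beta=\alpha_1$ and $\sigma_\beta=1$. The generated group therefore projects onto $W$ and contains $\tau_{\alpha_1}$. So it is $\cW$.

(c) The form is indefinite, and it is positive definite on $Q_0$. So it has signature $(n-1,1)$. The star contains an affine subdiagram, which must contain the vertex $1$. Let $\eta$ be its null root. Then $(\eta\mid\alpha_i)\le0$ for all $i$, and $\alpha_1+\ZZ\eta\subseteq\Phi$. The orbit $W(\eta)$ consists of primitive isotropic vectors with non-negative coefficients \cite[Proposition~5.2]{Kac90}. They all have positive level. The orbit is infinite, because otherwise its sum would be a non-zero vector in the radical.

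Choose $v\in W$ such that $\eta'=v(\eta)\notin W_0(\eta)$. In signature $(n-1,1)$, non-proportional isotropic vectors are not orthogonal. Therefore $(u(\eta')\mid\eta)<0$ for all $u\in W_0$. For large $k$ the root $\beta=v(\alpha_1)+k\eta'$ thus has positive level and satisfies $(u(\beta)\mid\eta)<0$ for all $u\in W_0$. For large $k'$ the root $\gamma=\alpha_1+k'\lev(\beta)\eta$ then satisfies $(u(\beta)\mid\gamma)<0$ for all $u\in W_0$. Its level is positive and prime to $\lev(\beta)$. Replace $\beta$ and $\gamma$ by elements of least height in their $W_0$-orbits. This preserves the levels, and now $\Delta=B_0\cup\{\beta,\gamma\}$ is canonical.

There are infinitely many $(d,e)\in\ZZ^2$ with $d\lev(\beta)+e\lev(\gamma)=1$. For each of them Lemma~\ref{lem:product} provides a factorization $\bt_{d,e}$ of $c$ in block form over $\Delta$ with $\sigma_\beta=d$ and $\sigma_\gamma=e$. We take $m_\beta=2$, $m_\gamma=m-n-1$ and all other blocks of length one. By \eqref{eq:product}, applied in $\cW_\Delta$, the lifted product of $\bt_{d,e}$ determines $(d,e)$. So these factorizations lie in pairwise different orbits.

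For the last assertion we first note that $\Delta$ is connected. Otherwise an arm of the star would be orthogonal to the rest of $\Delta$. Since $\spanz(\Delta)=Q$, the orthogonal projection of $\alpha_1$ to the span of this arm would lie in the root lattice of the arm. But this projection is the negative of a fundamental weight of type $A$, a contradiction. It follows that the $W_\Delta$-orbit of $\beta$ and that of $\gamma$ each span a sublattice of finite index in $Q$. Choose $N\ge1$ such that both sublattices contain $NQ$. Then $\langle\bt_{d,e}\rangle$ contains the translations by $dNQ+eNQ=NQ$. Infinitely many of the $\bt_{d,e}$ have the same parameters modulo $2N$. By \eqref{eq:rules} their corresponding entries are conjugate under translations by $NQ$. So they generate the same group and meet each of its conjugacy classes equally often.
\end{proof}

\subsection{Singularity theory}

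Our general reference is \cite{Ebe20}. We choose the sign of the intersection form $(-\mid-)$ on $M$ so that vanishing cycles have square $2$. By an \defn{orbit} of tuples $\bd=(\delta_1,\ldots,\delta_r)$ we mean an orbit under sign changes and the moves $(\delta_i,\delta_{i+1})\mapsto(s_{\delta_i}(\delta_{i+1}),\delta_i)$.

A basis is \defn{exceptional} for a bilinear form if its Gram matrix is upper triangular with ones on the diagonal. Let $\bd$ be a linearly independent tuple of vectors of square $2$ in $M$, and let $N=\spanz(\bd)$. There is a unique bilinear form $\chi_{\bd}$ on $N$ for which $\bd$ is exceptional and $\chi_{\bd}(x,y)+\chi_{\bd}(y,x)=(x\mid y)$. The next lemma is standard.

\begin{Lemma}\label{lem:seifert}
The form $\chi_{\bd}$ depends only on the orbit of $\bd$. The automorphism $s_{\delta_1}\cdots s_{\delta_r}$ of $M$ depends only on $N$ and $\chi_{\bd}$.
\end{Lemma}

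\begin{proof}
We have $\chi_{\bd}(\delta_i,s_{\delta_i}(\delta_{i+1}))=0$, so a move produces another exceptional basis for $\chi_{\bd}$. For $x\in M$ write $s_{\delta_1}\cdots s_{\delta_r}(x)=x-y$ with $y=\sum_i y_i\delta_i$. Then $y_i=(\delta_i\mid x-\sum_{j>i}y_j\delta_j)$. This says that $\chi_{\bd}(z,y)=(z\mid x)$ for all $z\in N$, which determines $y$.
\end{proof}

We use the following known results. Here $U$ is the even unimodular hyperbolic plane.

\begin{itemize}
\item[(S1)] The distinguished bases form one orbit, and it is contained in $\cB_{h_*}$ \cite[Sections~2 and~3]{Ebe20}.
\item[(S2)] If $f$ is simple elliptic, then $M=Q(E_l)\oplus\ZZ a\oplus\ZZ b$ with $a,b$ in the radical, and $\Lambda^*=\Phi(E_l)+\ZZ a+\ZZ b$. If $f$ is hyperbolic of type $T_{p,q,r}$, let $Q$, $\Phi$ and $\cW$ belong to the star whose arms have $p-1$, $q-1$ and $r-1$ vertices. Then $M=Q\oplus\ZZ a$ with $a$ in the radical, and $\Lambda^*=\Phi+\ZZ a$. The monodromy group is isomorphic to $\cW$ via $s_{\beta-ka}\mapsto s_{\beta,k}$. See \cite{Gab74,BWY}.
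\item[(S3)] If $f$ is not simple, simple elliptic or hyperbolic, then $f$ is adjacent to one of the exceptional singularities $Q_{10}$, $Z_{11}$, $E_{12}$. Hence $M$ contains $Q(E_6)\perp U\perp U$. In this case $\Lambda^*=\{v\in M\mid(v\mid v)=2,\ (v\mid M)=\ZZ\}$ by a theorem of Ebeling. See \cite{Ebe84} and \cite[Sections~6 and~7]{Ebe20}.
\item[(S4)] Let $\bd$ and $\bd'$ be distinguished bases of two singularities in disjoint sets of variables, each stabilized to even dimension. Then the sum of the singularities, stabilized in the same way, has a distinguished basis with form $\chi_{\bd}\otimes\chi_{\bd'}$ \cite{Gab73}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:brieskorn}(a)]
For simple singularities transitivity is Voigt's theorem \cite{Voi85}. Three cases remain.

\emph{Simple elliptic singularities.}
Let $\alpha$ be a simple root of $E_l$. Complete each of the triples $(\alpha+a,\alpha,\alpha+b)$ and $(\alpha+b,\alpha,\alpha+a)$ by the other simple roots of $E_l$, in the same order. This gives two bases $\bd$ and $\bd'$ of vanishing cycles. For both triples the product of the reflections is $s_{\alpha+a+b}$. So $\bd$ and $\bd'$ lie in the same set $\cB_w$. But $\chi_{\bd}(a,b)=2-2-2+1=-1$ and $\chi_{\bd'}(a,b)=1$. By Lemma~\ref{lem:seifert} they lie in different orbits.

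\emph{Hyperbolic singularities.}
The star contains one of the stars $T_{3,3,4}$, $T_{2,4,5}$, $T_{2,3,7}$. Let $B'$ be the set of simple roots outside this subdiagram. The subdiagram consists of an affine diagram $\widetilde E_l$, with null root $\eta$, and one further simple root $\gamma$. This root is orthogonal to $E_l$, and $(\gamma\mid\eta)=-1$. In $E_l$ choose an arm with two vertices. Let $\rho$ be its outer simple root and $\beta$ its inner one. The set $X$ of the other simple roots of $E_l$ is of type $A_{l-2}$. Let $\theta$ be their sum, so that $(\beta\mid\theta)=-1$. For $k\ge1$ put
\[
\Delta_0=X\cup\{\rho,\ \eta-\theta,\ \gamma\}\cup B',\qquad
\beta_k=\gamma+(\beta-k\rho)+(k^2+k+1)\eta .
\]
The vector $\beta-k\rho$ has square $2(k^2+k+1)$. Hence $\beta_k$ is the image of $\gamma$ under a translation in the Weyl group of $\widetilde E_l$ \cite[(6.5.2)]{Kac90}, and so $\beta_k\in\Phi^+$. We have $(\beta_k\mid\alpha)\le0$ for $\alpha\in X\cup B'$, and
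\[
(\beta_k\mid\rho)=-1-2k,\qquad(\beta_k\mid\eta-\theta)=0,\qquad(\beta_k\mid\gamma)=1-k-k^2 .
\]
The set $\Delta_0$ is canonical, and thus so is $\Delta_k=\Delta_0\cup\{\beta_k\}$. We have $\beta_k\equiv\beta$ modulo $\spanz(\Delta_0)$, so $\Delta_k$ is a basis of $Q$. Therefore $\cW_{\Delta_k}$ can be identified with $Q\rtimes W_{\Delta_k}$.

Fix an order on $\Delta_0$ and let $w=\tau_\beta\prod_{\alpha\in\Delta_0}s_\alpha$. Apply Lemma~\ref{lem:product} in $\cW_{\Delta_k}$. It yields a factorization of $w$ with one entry for each root of $\Delta_0$ and a pair of difference $1$ for $\beta_k$. The corresponding vanishing cycles form a basis of $M$, that is, an element of $\cB_w$. The groups $W_{\Delta_k}$ are pairwise different by Theorem~\ref{thm:dyer}. So these bases lie in infinitely many orbits.

\emph{All other singularities.}
By (S3) we have $M=U_1\perp U_2\perp M'$ with $Q(E_6)\subseteq M'$. Here $U_i$ has a basis $a_i,b_i$ of isotropic vectors with $(a_i\mid b_i)=1$. Let $\alpha,\alpha'$ be orthogonal roots of $E_6$. Their span has no proper even overlattice, so they extend to a basis $\alpha,\alpha',\lambda_1,\ldots,\lambda_s$ of $M'$. After adding multiples of $\alpha$ to the $\lambda_j$ we may assume that $3$ divides all $(\lambda_j\mid\alpha)$. Put $n_j=1-(\lambda_j\mid\lambda_j)/2$. By (S3),
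\[
\bd=\bigl(\alpha,\ \alpha+a_1,\ \alpha',\ \alpha'+a_2,\ a_1+b_1,\ a_2+b_2,\ (\lambda_j+n_ja_2+b_2)_{1\le j\le s}\bigr)
\]
is a basis of vanishing cycles. Let $M_1=\ZZ\alpha\oplus U_1$, which is spanned by three of its vectors, and let $M_2$ be spanned by the others. Then $(M_1\mid M_2)\subseteq3\ZZ$. Hence all vectors of all bases in the orbit of $\bd$ lie in $(M_1\cup M_2)+3M$.

Let $N$ be spanned by the first four vectors of $\bd$, and let $\chi$ be the restriction of $\chi_{\bd}$ to $N$. On $N$ we have $\chi(a_i,-)=-\chi(-,a_i)$ and $\chi(a_i,a_j)=0$. So $x\mapsto x+\chi(x,a_1)a_2+\chi(x,a_2)a_1$ is an automorphism of $(N,\chi)$. It maps the four vectors to the vanishing cycles
\[
\alpha+a_2,\quad\alpha+a_1+a_2,\quad\alpha'+a_1,\quad\alpha'+a_1+a_2 .
\]
Substituting these into $\bd$ gives a basis with the same product of reflections, by Lemma~\ref{lem:seifert}. It lies in another orbit, since $\alpha+a_2\notin(M_1\cup M_2)+3M$.
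\end{proof}

For the classical monodromy we need a finer invariant. Let $\chi$ be a bilinear form on a real vector space $E$ of dimension $\mu\ge3$. Sign changes and the moves $(\delta_i,\delta_{i+1})\mapsto(\delta_{i+1}-\chi(\delta_i,\delta_{i+1})\delta_i,\delta_i)$ act on its exceptional bases. For $\chi=\chi_{\bd}$ these are the operations considered above.

\begin{proposition}\label{prop:spin}
Let $\bd$ be an exceptional basis for $\chi$. Let $v\in E$ satisfy $\chi(v,-)=\chi(-,v)$ and $\chi(v,v)<0$. Then
\[
\iota(x)=x-\frac{2\chi(x,v)}{\chi(v,v)}\,v
\]
is an automorphism of $\chi$, and $\bd$ and $\iota(\bd)$ lie in different orbits.
\end{proposition}

\begin{proof}
The decomposition $E=\RR v\oplus\ker\chi(-,v)$ is orthogonal on both sides, and $\iota$ acts on the summands as $-1$ and $1$. So $\iota$ preserves $\chi$.

Let $\mathcal X$ be the space of bilinear forms on $E$ whose Gram matrices have positive determinant. It is homeomorphic to $\GL_\mu^+(\RR)$, so its fundamental group has order two. The subset $\mathcal P$ of positive definite symmetric forms is convex. Therefore the homotopy classes of paths in $\mathcal X$, with initial point varying in $\mathcal P$ and with fixed end point, form the universal cover $\widetilde{\mathcal X}$. It has two sheets. The group $\GL(E)$ preserves $\mathcal P$, so it acts on $\widetilde{\mathcal X}$.

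Let $\mathbf b$ be an exceptional basis for a form $\psi$. For $0\le t\le1$ let $\psi_t$ arise from $\psi$ by multiplying the off-diagonal entries of the Gram matrix in this basis by $t$. This path defines a point $\varepsilon(\psi,\mathbf b)\in\widetilde{\mathcal X}$ above $\psi$. The map $\varepsilon$ is continuous and $\GL(E)$-equivariant.

We claim that $\varepsilon(\chi,-)$ is constant on orbits. Sign changes do not alter the path. Consider a move at position $i$ applied to an exceptional basis $\mathbf b$ for $\chi$, and let $\chi_t$ be the path defined by $\mathbf b$. Let $\mathbf b(t)$ be the result of this move with respect to $\chi_t$. Then $\varepsilon(\chi_t,\mathbf b)$ and $\varepsilon(\chi_t,\mathbf b(t))$ are continuous lifts of the path $\chi_t$. For $t=0$ both are the constant path at $\chi_0$. So they agree for $t=1$, which proves the claim.

As $\varepsilon(\chi,\iota(\bd))=\iota\cdot\varepsilon(\chi,\bd)$, it remains to show that $\iota$ interchanges the two points above $\chi$. In a basis adapted to the decomposition of $E$ we have $\iota=\diag(-1,1,\ldots,1)$. The Gram matrix of $\chi$ is $\diag(q,C)$ with $q<0$, and hence $\det C<0$. The matrices of this kind are fixed by $\iota$ and form a connected set. So we may replace $\chi$ by $\diag(-1,-1,1,\ldots,1)$. This is the end point of the path $\diag(R_\vartheta,1,\ldots,1)$, $0\le\vartheta\le\pi$, where $R_\vartheta$ is the rotation matrix with angle $\vartheta$. The image of this path under $\iota$ is $\diag(R_{-\vartheta},1,\ldots,1)$. Together the two paths form a full rotation, which is the non-trivial element of the fundamental group.
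\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brieskorn}(b)]
For $k\ge3$ let $M_k$ be the lattice with generators $e_i$, $i\in\ZZ/k\ZZ$, and the relation $\sum_ie_i=0$. Equip it with the form
\[
\chi(e_i,e_j)=[j=i]-[j=i+1],
\]
where a bracket is $1$ if the condition holds modulo $k$ and $0$ otherwise. This is the form of the standard distinguished basis $(e_1,\ldots,e_{k-1})$ of $x^k$. By (S4), $f$ has a distinguished basis $\bd$ such that $(M,\chi_{\bd})=M_d\otimes M_d\otimes M_4$. We write $\chi$ for all these forms.

It suffices to find $v\in M$ with $\chi(v,-)=\chi(-,v)$ and $\chi(v,v)=-2$. Indeed, $\iota(x)=x+\chi(x,v)v$ is then an automorphism of $(M,\chi)$. Since $f$ has multiplicity four, (S3) applies, and so $\iota(\bd)$ consists of vanishing cycles. This basis has the same intersection matrix as $\bd$, and it lies in $\cB_{h_*}$ by Lemma~\ref{lem:seifert}. It is not distinguished by Proposition~\ref{prop:spin} and (S1).

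The shift $\omega\colon e_i\mapsto e_{i+1}$ is an automorphism of $(M_k,\chi)$ with $\chi(y,x)=-\chi(x,\omega y)$. Hence the automorphism $\kappa=-\omega\otimes\omega\otimes\omega$ of $(M,\chi)$ satisfies $\chi(y,x)=\chi(x,\kappa y)$ and $\kappa^d=1$. For a $\kappa$-fixed vector $z$ and any $x\in M$ it follows that
\begin{equation}\label{eq:fixed}
\chi(z,x)=\chi(x,z)\qquad\text{and}\qquad\chi\Bigl(\sum_{r=0}^{d-1}\kappa^rx,\ z\Bigr)=d\,\chi(x,z).
\end{equation}

Let $u=\sum_{0\le j<i\le d-1}e_i\otimes e_j\in M_d\otimes M_d$. Then
\[
(\omega\otimes\omega)u-u=\sum_{j=1}^{d-1}e_0\otimes e_j-\sum_{i=1}^{d-1}e_i\otimes e_0=0 .
\]
Further $\chi(e_i\otimes e_j,u)=[i=j+1]-[i=j]$. By invariance it is enough to check this for $j=0$, where it follows from the definition. In particular $\chi(u,u)=d-1$. In $M_4$ we have $\omega(e_0+e_2)=-(e_0+e_2)$ and $\chi(e_i,e_0+e_2)=(-1)^i$. Put $p_r=e_r+e_{r+1}$, so that
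\[
\chi(e_i,p_r)=[r=i-1]-[r=i+1],\qquad\chi(p_0,p_r)=[r=-1]+[r=0]-[r=1]-[r=2].
\]
The following three vectors are fixed by $\kappa$:
\[
v_0=u\otimes(e_0+e_2),\qquad
v_1=\sum_{r=0}^{d-1}(-1)^re_{r+2}\otimes e_r\otimes e_r,\qquad
v_2=\sum_{r=0}^{d-1}(-1)^rp_r\otimes p_r\otimes p_r .
\]
By \eqref{eq:fixed} we obtain
\begin{align*}
\chi(v_0,v_0)&=2(d-1), & \chi(v_1,v_0)&=0, & \chi(v_2,v_0)&=0,\\
\chi(v_1,v_1)&=d(1+1)=2d, & \chi(v_1,v_2)&=-d, & \chi(v_2,v_2)&=d(-1+1+1-1)=0 .
\end{align*}
In the second line the contributing terms are $r=0,1$, then $r=1$, and then $r=-1,0,1,2$. For $\chi(v_1,v_2)$ we have used that $3\not\equiv-1\pmod d$. Therefore $v=v_0+v_1+2v_2$ is fixed by $\kappa$, and
\[
\chi(v,v)=2(d-1)+2d-4d=-2.\qedhere
\]
\end{proof}

\begin{remark}
The invariant $\varepsilon$ is in the spirit of the spin lifting invariants of branched covers \cite{Ser90}. Krah \cite{Kra24} used a lattice isometry to produce a non-standard exceptional collection on a rational surface. Eliseev \cite{Eli26} separated orbits of exceptional bases of $K_0(\mathbb P^4)$ and $K_0(\mathbb P^6)$ by a congruence argument, which resembles the argument modulo $3$ above. The two orbits in the simple elliptic case may be compared with the two orbits in type $D_4^{(1,1)}$ in \cite{BW}.
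\end{remark}

\end{document}
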